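\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Db}{\bar\Delta}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\title{Acoustic Attenuation near $T_c$ and the Sign of the Superconducting Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the low-frequency acoustic attenuation in an anisotropic singlet superconductor with point impurities, including vertex corrections, for any ratio of mean free path to wavelength. Sufficiently close to $T_c$ the clean-limit law fails for every finite mean free path. The square-root drop of the attenuation is the same in all directions, and it measures the Fermi surface average of the signed gap. We obtain the next three terms, of order $t^{5/6}$, $t$ and $t^{7/6}$ in $t=1-T/T_c$, for any scattering phase shift, and show that the expansion can be inverted. On a convex two-dimensional Fermi surface, and apart from one exceptional scattering strength, data in any band of frequencies determine a real gap up to its overall sign. For a Fermi circle we give explicit inversion formulas at a single frequency and extend the uniqueness result to chiral gaps.
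\end{abstract}

Keywords: anisotropic superconductor, impurity scattering, phase-sensitive probe, ultrasound attenuation

\section{Introduction}
\label{sec:intro}

To identify the pairing state of a superconductor one needs both the magnitude of the gap $\Delta_{\bf k}$ and its sign on different parts of the Fermi surface. Ultrasound has mostly been used for the magnitude \cite{Pokrovskii}.

Wolenski and Swihart \cite{WS}, and independently Kostur {\em et al.}\ \cite{KBF}, noted that this method is especially direct in a layered material. In a clean crystal a phonon of wave vector $\bf q$ interacts only with the points $\pm{\bf k_q}$ where the Fermi velocity is perpendicular to $\bf q$. The ratio of the superconducting to the normal attenuation is then
\begin{equation}
\alpha_S/\alpha_N=2f(|\Delta_{\bf k_q}|)\simeq 1-|\Delta_{\bf k_q}|/2T_c ,
\label{eq:clean}
\end{equation}
where $f$ is the Fermi function and the second form holds near $T_c$. Ref.\ \cite{WS} proposed to map $|\Delta_{\bf k}|$ from this drop, which stands out against the smooth lattice background.

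Equation (\ref{eq:clean}) and its refinements \cite{Vekhter} assume an infinite mean free path $l$. Much of the later theory treats the opposite limit $ql\to0$ \cite{Moreno,Hydro}. There the angular dependence reduces to a few components of a viscosity tensor, which can be used to test a proposed gap.

We will treat arbitrary $ql$. Impurities mix different parts of the Fermi surface and so make the attenuation depend on the relative sign of the gap, while a finite $ql$ preserves angular resolution. We will show that together these two effects allow one to recover the function $\Delta_{\bf k}$ itself from the attenuation just below $T_c$. The central result is the expansion (\ref{eq:main}), which replaces Eq.\ (\ref{eq:clean}). It is inverted in Sec.\ \ref{sec:symmetry}.

\section{Acoustic Attenuation}
\label{sec:acat}

We use mean-field theory with $\hbar=k_B=1$ in the quasiclassical regime, $q\ll k_F$ and $\Delta,1/\tau\ll E_F$. Here $\tau$ is the normal-state lifetime due to nonmagnetic point impurities, and we write $\gamma=1/2\tau$. The Fermi surface has inversion symmetry and is otherwise arbitrary. Brackets $\av{\cdots}$ denote its average, weighted with the density of states. The gap is even in $\bf k$. We first take it to be real and use the Born approximation. Other phase shifts and chiral gaps are treated at the end of Sec.\ \ref{sec:tc}.

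In the frame moving with the lattice \cite{Tsuneto} the sound wave acts through
\begin{equation}
V=\lambda_{\bf k}\,\sigma_3\,e^{i{\bf q\cdot r}},
\end{equation}
where the $\sigma_i$ are Pauli matrices in Nambu space. The deformation potential $\lambda_{\bf k}$ is real and even, and screening makes $\av{\lambda}=0$. As in Ref.\ \cite{WS}, we leave out transverse electromagnetic fields and any modulation of the pairing interaction.

We work to lowest order in the frequency $\omega$ at fixed $\bf q$. A static $V$ only shifts the band energy $\xi$, and in the quasiclassical regime this leaves the gap unchanged. Induced changes of the gap are therefore of higher order in $\omega$, and the golden rule gives
\begin{equation}
\frac{\alpha_S}{\alpha_N}=\int_{-\infty}^{\infty}dE\,\bigl(-f'(E)\bigr)\frac{S(E)}{S_N}.
\label{eq:alpha}
\end{equation}
Here $S(E)$ is proportional to the impurity average of ${\rm Tr}[V^\dagger(G^R-G^A)V(G^R-G^A)]$. It is even in $E$, and $S_N$ is its normal-state value.

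The averaged Green function is $G^R=(\tilde E-\xi\sigma_3-\tilde\Delta_{\bf k}\sigma_1)^{-1}$, and $G^A$ is its complex conjugate. We write the self-consistency equations as
\begin{equation}
\begin{aligned}
\tilde E&=\Omega_{\bf k}\cosh\theta_{\bf k}=E+i\gamma\av{\cosh\theta},\\
\tilde\Delta_{\bf k}&=\Omega_{\bf k}\sinh\theta_{\bf k}=\Delta_{\bf k}+i\gamma\av{\sinh\theta},
\end{aligned}
\label{eq:scba}
\end{equation}
and define
\begin{equation}
\theta_{\bf k}=r_{\bf k}+i\phi_{\bf k},\qquad \kappa_{\bf k}=2\im\Omega_{\bf k}>0 .
\end{equation}
Then $G^R\sigma_3=(\Omega g-\xi)^{-1}$, where $g=\sigma_3e^{-\theta\sigma_1}$ and $g^2=1$. With the projectors $P_\pm=(1\pm g)/2$ this equals $\sum_\pm P_\pm/(\pm\Omega-\xi)$.

Now insert a matrix $X$ between two such propagators, whose band energies differ by $x={\bf v_k\cdot q}$, and integrate over $\xi$. Only pairs of poles on opposite sides of the real axis contribute. For two retarded functions these give $P_+XP_-$ and $P_-XP_+$, which vanish for $X=\lambda$. The whole retarded ladder therefore vanishes, and so does the advanced one. For one retarded and one advanced function the integral is $2\pi$ times
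\[
\frac{P_+XP_+^*}{\kappa+ix}+\frac{P_-XP_-^*}{\kappa-ix},
\]
where the star denotes complex conjugation. Averaging over $\bf k$ and $-\bf k$ turns this into
\begin{equation}
{\cal L}X=\tfrac12L\,(X+gXg^*),\qquad L=\frac{\kappa}{\kappa^2+x^2}.
\label{eq:bubble}
\end{equation}
The ladder sum is
\begin{equation}
X=\lambda+\tau^{-1}\av{{\cal L}X},\qquad S=\tfrac12{\rm Tr}\,\av{\lambda\,{\cal L}X}.
\label{eq:ladder}
\end{equation}

These equations close on matrices $X=X_1+iX_2\sigma_1$ with real $X_1$ and $X_2$, because
\[
gXg^*=e^{2i\phi\sigma_1}(X_1-iX_2\sigma_1).
\]
In the plane $(X_1,X_2)$ this is the reflection about the unit vector ${\bf n}=(\cos\phi,\sin\phi)$. Hence $\cal L$ is $L$ times the projection on $\bf n$. For the amplitude $w=L\,(X_1\cos\phi+X_2\sin\phi)$, Eq.\ (\ref{eq:ladder}) becomes
\begin{equation}
\frac{w_{\bf k}}{L_{\bf k}}-\frac1\tau\av{\cos(\phi_{\bf k}-\phi_{\bf k'})\,w_{\bf k'}}_{\bf k'}=\lambda_{\bf k}\cos\phi_{\bf k},
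\qquad S=\av{w\lambda\cos\phi}.
\label{eq:kinetic}
\end{equation}
The kernel has rank two. Solving for $\av{w{\bf n}}$ we obtain
\begin{equation}
S=\av{L\lambda^2\cos^2\phi}+{\bf W}^T\bigl(\tau-\av{L\,{\bf nn}^T}\bigr)^{-1}{\bf W},
\qquad {\bf W}=\av{L\lambda\cos\phi\;{\bf n}}.
\label{eq:closed}
\end{equation}
This holds for all $T$, $ql$ and $\Delta\tau$.

The $2\times2$ matrix in Eq.\ (\ref{eq:closed}) is positive definite wherever there are states. To see this, note that the $\xi$-integrated spectral function has the eigenvalues $\re e^{\pm\theta}$, so that $\cos\phi\ge0$. Take the imaginary parts of the sum and the difference of Eqs.\ (\ref{eq:scba}), multiply them by $e^{-r}$ and $e^{r}$ respectively, and add. The result is
\[
\tau\kappa_{\bf k}\cos\phi_{\bf k}=\av{\cosh(r_{\bf k}-r_{\bf k'})\cos\phi_{\bf k'}}_{\bf k'}\ge\av{\cos\phi}.
\]
If $\av{\cos\phi}>0$, it follows that $\av{L}<\av{1/\kappa}\le\tau$. If $\av{\cos\phi}=0$, the energy lies in a spectral gap and $S=0$.

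Two known limits provide a check. For $\tau\to\infty$ the second term of Eq.\ (\ref{eq:closed}) disappears and $\cos^2\phi$ becomes a step at $|E|=|\Delta_{\bf k}|$. Above the step $L$ concentrates at $x=0$, which gives Eq.\ (\ref{eq:clean}). For an isotropic gap, $\cos\phi=0$ at $|E|<\Delta$, while $\phi=0$ and $\kappa=1/\tau$ at $|E|>\Delta$. This gives $2f(\Delta)$ for every $ql$ \cite{Tsuneto,KF}.

\section{Attenuation near $T_c$}
\label{sec:tc}

We split the gap into its average and its anisotropic part,
\begin{equation}
\Delta_{\bf k}=\Db+\delta_{\bf k},\qquad \av{\delta}=0,
\end{equation}
and choose the overall sign so that $\Db\ge0$. In mean-field theory $\Delta_{\bf k}$ is $t^{1/2}$ times a fixed function, up to terms of order $t^{3/2}$, where $t=1-T/T_c$. We expand in $\epsilon=\max|\Delta_{\bf k}|/\gamma\propto t^{1/2}$ at fixed $\bf q$ and $\tau$. In error estimates, energies are measured in units of $\gamma$. It suffices to consider $E>0$.

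In the normal state the solution of Eq.\ (\ref{eq:kinetic}) is $w=h$, with
\begin{equation}
h=L_N\Lambda,\qquad L_N=\frac{\tau}{1+\tau^2x^2},\qquad
\Lambda=\lambda+\frac{\av{h}}{\tau}=\lambda+\frac{\av{L_N\lambda}}{\tau-\av{L_N}},
\label{eq:normal}
\end{equation}
and $S_N=\av{h\lambda}$. We will also need the two normal-state functions
\begin{equation}
K=h^2\,\frac{\partial L^{-1}}{\partial\kappa}\bigg|_{\kappa=1/\tau}=2h^2-\tau h\Lambda,
\qquad M=K+2\tau h\lambda .
\label{eq:KM}
\end{equation}

The operator in Eq.\ (\ref{eq:kinetic}) is symmetric, so the first variation of $S$ involves only the unperturbed solution. Put $\phi_{\bf k}=\phi_0+\chi_{\bf k}$ and $\kappa_{\bf k}=1/\tau+\kappa_{1\bf k}$, with $\chi$ and $\kappa_1$ small. The constant $\phi_0$ need not be small, since it drops out of the operator. The unperturbed solution is $h\cos\phi_0$, and to first order
\begin{equation}
S=S_N\cos^2\phi_0-\sin2\phi_0\,\av{h\lambda\chi}-\cos^2\phi_0\,\av{K\kappa_1}.
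\label{eq:first}
\end{equation}
If $\phi_0=0$ and $\kappa_1$ is of order $\chi^2$, the source changes by $-\lambda\chi^2/2$ and the cosine in the kernel by $-(\chi_{\bf k}-\chi_{\bf k'})^2/2$. To order $\chi^2$ we then have
\begin{equation}
S=S_N-\av{K\kappa_1}-\av{h\Lambda\chi^2}+\tau^{-1}\av{h\chi}^2 .
\label{eq:second}
\end{equation}

Next we solve Eqs.\ (\ref{eq:scba}). Define $\Omega_0$ and $\theta_0=r_0+i\phi_0$ by $\tilde E=\Omega_0\cosh\theta_0$ and $\av{\tilde\Delta}=\Omega_0\sinh\theta_0$. Then $\Omega_{\bf k}e^{\pm\theta_{\bf k}}=\Omega_0e^{\pm\theta_0}\pm\delta_{\bf k}$. Expanding in $p=e^{|r_0|}\max|\Delta|/|\Omega_0|$ gives
\begin{equation}
\begin{aligned}
\theta_{\bf k}&=\theta_0+\frac{\delta_{\bf k}\cosh\theta_0}{\Omega_0}
+\frac{\delta_{\bf k}^2\sinh2\theta_0}{2\Omega_0^2}+O(p^3),\\
\Omega_{\bf k}&=\Omega_0-\delta_{\bf k}\sinh\theta_0-\frac{\delta_{\bf k}^2\cosh^2\theta_0}{2\Omega_0}+O(\Omega_0p^3).
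\end{aligned}
\label{eq:local}
\end{equation}
The averages of Eqs.\ (\ref{eq:scba}) can be combined into
\begin{align}
\Omega_0&=E\cosh\theta_0-\Db\sinh\theta_0+i\gamma\av{\cosh(\theta-\theta_0)},
\label{eq:omega0}\\
E\sinh\theta_0-\Db\cosh\theta_0&=i\gamma\av{\sinh(\theta-\theta_0)}
=\frac{i\gamma\av{\delta^2}\sinh2\theta_0}{2\Omega_0^2}+O(p^3).
\label{eq:theta0}
\end{align}
We follow the solution that joins the normal state at large $E$. We will find $p=O(\epsilon^{2/3})$ along it, so the expansion in $p$ is uniform in $E$. Suppose first that $\Db$ and $\delta$ are both of order $\epsilon$. There are two ranges of energy.

For $E>2\Db$, Eq.\ (\ref{eq:theta0}) gives $\theta_0={\rm artanh}(\Db/E)+O(\epsilon^3/E^2)$. Thus $p=O(\epsilon)$ and $\phi_0=O(\epsilon^3/E^2)$. The terms of $S$ that contain $\theta_0$ are of order $\phi_0^2$, $\epsilon\phi_0$ and $\epsilon^2\Db^2/E^2$, or smaller. Each contributes $O(\epsilon^3)$ to Eq.\ (\ref{eq:alpha}), so we may set $\theta_0=0$. With $u=1/(E+i\gamma)$, Eqs.\ (\ref{eq:local}) and (\ref{eq:omega0}) reduce to
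\begin{equation}
\chi=\delta\,\im u,\qquad \kappa_1=-\delta^2\im u+\gamma\av{\delta^2}\re u^2 .
\label{eq:high}
\end{equation}
We insert this in Eq.\ (\ref{eq:second}) and extend the energy integral down to zero, which costs another $O(\epsilon^3)$. With $\omega_m=(2m+1)\pi T_c$, the required integrals are
\begin{equation}
\begin{aligned}
A&=\int dE\,f'\,\im u=2\pi T_c\sum_{m\ge0}\frac1{(\omega_m+\gamma)^2},\\
B&=\gamma\int dE\,f'\,\re u^2=4\pi T_c\sum_{m\ge0}\frac{\gamma}{(\omega_m+\gamma)^3}.
\end{aligned}
\end{equation}
Since $2\gamma(\im u)^2=-\im u-\gamma\re u^2$, the thermal average of $(\im u)^2$ is $\tau(A+B)$. This range therefore contributes $-Q/S_N$ to $\alpha_S/\alpha_N-1$, where
\begin{equation}
Q=\av{(2Ah^2+B\tau h\Lambda)\,\delta^2}-(A+B)\av{h\delta}^2-B\av{\delta^2}\av{K}.
\label{eq:QBorn}
\end{equation}

For $E<2\Db$, Eq.\ (\ref{eq:omega0}) gives $\Omega_0=i\gamma\,[1+O(p)]$, and Eq.\ (\ref{eq:theta0}) becomes
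\begin{equation}
\frac{E}{\Db}=\coth\theta_0-i\zeta\cosh\theta_0+O(\zeta p\,e^{r_0}),
\qquad \zeta=\frac{2\tau\av{\delta^2}}{\Db}.
\label{eq:AG}
\end{equation}
This is the Abrikosov--Gor'kov equation \cite{AG}, with a pair-breaking parameter $\zeta$ of order $\epsilon$. Put $y=-\sin\phi_0$. Without the error term, the imaginary part of Eq.\ (\ref{eq:AG}) is
\[
\cos\phi_0\left[\frac{y}{\sinh^2r_0+y^2}-\zeta\cosh r_0\right]=0 .
\]
The factor $\cos\phi_0$ survives to all orders in $p$, because Eqs.\ (\ref{eq:scba}) are real when every $\phi_{\bf k}$ equals $-\pi/2$ and every $\Omega_{\bf k}$ is imaginary. This root describes the spectral gap, in which $S=0$. Above the gap the bracket vanishes. Solving for $r_0$ and inserting it in the real part of Eq.\ (\ref{eq:AG}), we find
\begin{equation}
\begin{aligned}
e^{r_0}&=2\,(y/\zeta)^{1/3}\bigl[1+O\bigl((\epsilon/y)^{2/3}\bigr)\bigr],\\
E-\Db&=\tfrac12\Db\,(\zeta/y)^{2/3}\bigl[1-4y^2+O\bigl((\epsilon/y)^{2/3}\bigr)\bigr].
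\end{aligned}
\label{eq:edge}
\end{equation}
The errors collect the relative corrections $O(e^{-2r_0})$ and $O(p)$. The parameter $y$ falls from 1 at the gap edge to a value of order $\epsilon$ at $E=2\Db$. In particular $p=O(\epsilon^{2/3})$, as stated above.

By Eq.\ (\ref{eq:AG}), $E\cosh\theta_0-\Db\sinh\theta_0=\Db/\sinh\theta_0+O(p^2)$. The imaginary part of this is of order $\Db ye^{-r_0}+p^2=O(p^2)$. Equations (\ref{eq:local}) and (\ref{eq:omega0}) then give, up to $O(p^2)$,
\[
\chi=-2\tau\delta\cosh r_0\cos\phi_0,\qquad \kappa_1=2y\,\delta\cosh r_0 ,
\]
and Eq.\ (\ref{eq:first}) becomes
\begin{equation}
S-S_N=-S_N\,y^2-2\cosh r_0\;y(1-y^2)\,\av{M\delta}+O(p^2).
\label{eq:low}
\end{equation}

We integrate the three terms with the help of Eq.\ (\ref{eq:edge}), using $|dE/dy|\simeq\frac13\Db\zeta^{2/3}y^{-5/3}(1+8y^2)$. For the first term, which includes the spectral gap with $y=1$, an integration by parts gives
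\begin{align*}
\int_0^{2\Db}y^2\,dE&=\Db+\Db\zeta^{2/3}\int_0^1y^{1/3}(1-4y^2)\,dy+O(\epsilon^{7/3})\\
&=\Db\Bigl(1-\frac9{20}\zeta^{2/3}\Bigr)+O(\epsilon^{7/3}).
\end{align*}
This integral, including its error term, does not depend on the phonon. For the second term we find, up to $O(\epsilon^3|\ln\epsilon|)$,
\[
\int2\cosh r_0\;y(1-y^2)\,dE=\frac23\Db\zeta^{1/3}\int_0^1y^{-1/3}(1-y^2)(1+8y^2)\,dy=\frac{45}{28}\Db\zeta^{1/3}.
\]
The third term is of order $\epsilon^3\int_\epsilon^1dy/y=\epsilon^3|\ln\epsilon|$. The thermal weight in this range, counting both signs of $E$, is $1/2T_c+O(\epsilon^2)$.

Adding the two ranges, we arrive at
\begin{equation}
\frac{\alpha_S}{\alpha_N}=1-\frac{\Db}{2T_c}+\frac{9}{40}\frac{\Db\zeta^{2/3}}{T_c}-\frac{Q}{S_N}
-\frac{45}{56}\frac{\Db\zeta^{1/3}}{T_c}\frac{\av{M\delta}}{S_N}+C+O(t^{3/2}|\ln t|).
\label{eq:main}
\end{equation}
The four explicit corrections are of order $t^{1/2}$, $t^{5/6}$, $t$ and $t^{7/6}$. The term $C=O(t^{7/6})$ is independent of $\bf q$ and of the polarization.

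If $\Db=0$, or more generally $\Db=O(\epsilon^3)$, Eq.\ (\ref{eq:theta0}) gives $\theta_0=O(\epsilon^3/(E+\epsilon^2))$. The treatment of the upper range then applies at all energies, and
\begin{equation}
\alpha_S/\alpha_N=1-Q/S_N+O(t^{3/2}).
\label{eq:zeromean}
\end{equation}

We now allow an arbitrary scattering phase shift $\nu$. Let
\[
{\cal T}=(\cos\nu+i\sin\nu\,\av{g})^{-1}.
\]
The self-energy is given by $\sigma_3\Sigma=\gamma{\cal T}/\sin\nu$, and the rung in Eq.\ (\ref{eq:ladder}) becomes $\tau^{-1}{\cal T}\av{{\cal L}X}{\cal T}^*$. The square of $\av{g}$ is the number $R^2=\av{\cosh(\theta_{\bf k}-\theta_{\bf k'})}_{{\bf k},{\bf k'}}=1+O(p^2)$. Apart from a real shift of $\xi$, the self-energy therefore differs from the Born one only by relative terms $O(p^2)$, and Eq.\ (\ref{eq:AG}) is unchanged.

To treat the rungs, transform $X\to e^{-\theta_0\sigma_1/2}Xe^{\theta_0^*\sigma_1/2}$. In this frame $g=\sigma_3+O(p)$ and ${\cal T}=e^{-i\nu\sigma_3}+O(p^2)$. Up to $O(p^2)$, a rung acts on diagonal matrices as in the Born case. To zeroth order $\cal L$ projects on diagonal matrices, so passing an off-diagonal matrix through a rung costs a factor $p$ on each side. Hence Eq.\ (\ref{eq:low}) is also unchanged. Only $Q$ is affected, and there are two changes.

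First, the single term of Eq.\ (\ref{eq:second}) with an off-diagonal rung is $\tau^{-1}\av{h\chi}^2$. Since ${\cal T}\sigma_1{\cal T}^*=\sigma_1\cos2\nu+\sigma_2\sin2\nu$ and ${\rm Tr}\,{\cal L}\sigma_2=0$, this term is multiplied by $\mu=\cos2\nu$.

Second, at $\theta_0=0$ we have $\av{g}=R\sigma_3$ with $R=1+u^2\av{\delta^2}/2$. For electrons and holes the rate $1/\tau$ is multiplied by $|\cos\nu\pm iR\sin\nu|^{-2}$, both in the damping and in the diagonal rung. The mean of the two factors is $1-\sin^2\!\nu\,\av{\delta^2}\re u^2$, and Eq.\ (\ref{eq:kinetic}) gives $\partial S_N/\partial(1/\tau)=\av{h}^2-\av{K}$.

Equations (\ref{eq:main}) and (\ref{eq:zeromean}) thus hold for every phase shift, with
\begin{equation}
\begin{split}
Q={}&\av{(2Ah^2+B\tau h\Lambda)\,|\delta|^2}-\mu(A+B)\,|\av{h\delta}|^2\\
&-B\av{|\delta|^2}\bigl[\mu\av{K}+(1-\mu)\av{h}^2\bigr].
\end{split}
\label{eq:Q}
\end{equation}
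The Born limit is $\mu=1$ and the unitary limit is $\mu=-1$.

We have written absolute values because Eqs.\ (\ref{eq:zeromean}) and (\ref{eq:Q}) also hold for a chiral gap. By this we mean a complex gap that some rotation of the crystal multiplies by a phase factor different from 1. Its anomalous self-energy vanishes by symmetry, so the expansion in $\Delta/(E+i\gamma)$ is regular at all $E$. By gauge invariance the second-order term is a Hermitian form in $\delta$. Time reversal combined with inversion makes it invariant under $\delta\to\delta^*$. Its kernel is therefore real and is fixed by its values on real gaps.

\section{Symmetry of the Energy Gap}
\label{sec:symmetry}

The leading term of Eq.\ (\ref{eq:main}) is $-|\av{\Delta}|/2T_c$, for all directions, polarizations and values of $ql$. Comparison with Eq.\ (\ref{eq:clean}) shows that the limits $T\to T_c$ and $l\to\infty$ do not commute. A gap with nonzero average produces a square-root drop even when $\bf k_q$ is a node. A gap with zero average produces none in any direction.

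To evaluate the directional terms, consider longitudinal sound and a Fermi circle with polar angle $\beta$. Let $\psi$ be the polar angle of $\bf k_q$, and take the free-electron coupling $\lambda=\cos2(\beta-\psi)$. With $l=v_F\tau$, define
\[
s=\sqrt{1+q^2l^2},\qquad \rho=\frac{s-1}{s+1},\qquad h_0=\frac{\tau}{s-1}.
\]
Then $L_N=\tau P/s$, where $P$ is the Poisson kernel
\[
P=\frac{1-\rho^2}{1+\rho^2-2\rho\lambda}=\sum_j\rho^{|j|}e^{2ij(\beta-\psi)} .
\]
Equation (\ref{eq:normal}) gives
\begin{equation}
\Lambda=\lambda+\frac{1-\rho}2,\qquad h=h_0\,(P-1+\rho),\qquad S_N=h_0\rho=\frac{\tau}{s+1}.
\end{equation}
It follows that $\tau h\Lambda=h_0^2\,(sP-2\rho\lambda+\mbox{const.})$ and $M=2h^2+\tau h\Lambda-2\rho h_0h$. The $j$th Fourier coefficient of $P^2$ is $\rho^j\,[\,j+(1+\rho^2)/(1-\rho^2)]$ for $j\ge0$. For $j\ge1$ we therefore have
\begin{equation}
\begin{aligned}
(h^2)_j&=h_0^2\rho^j\,(j+b),\qquad (\tau h\Lambda)_j=h_0^2\rho^js_j,\\
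M_j&=h_0^2\rho^j\,[\,2(j+b-\rho)+s_j\,].
\end{aligned}
\label{eq:harm}
\end{equation}
Here $b=2\rho-1+2\rho^2/(1-\rho^2)$, $s_1=s-1$, and $s_j=s$ for $j\ge2$.

Write $\delta=\sum_{m\ne0}c_me^{2im\beta}$ and $Q=\sum_jQ_je^{2ij\psi}$. Then
\begin{equation}
\av{h\delta}=h_0\sum_m\rho^{|m|}c_me^{2im\psi},
\label{eq:poisson}
\end{equation}
and for a real gap and $j\ge2$
\begin{equation}
Q_j=h_0^2\rho^j\sum_m\Bigl[2A(j+b)+Bs-\mu(A+B)\rho^{|m|+|j-m|-j}\Bigr]c_mc_{j-m}.
\label{eq:Qj}
\end{equation}
For $0<m<j$ the bracket has the value
\[
Z_j=2A(j+b)+Bs-\mu(A+B).
\]
This is positive, because $j+b>1$, $s>1$ and $\mu\le1$.

We can now revisit the anisotropic models of Ref.\ \cite{WS}. For the $d$-wave gap $\Delta_0\cos2\beta$ the attenuation is linear in $t$, and the angular part of $\alpha_S/\alpha_N$ is
\begin{equation}
-\frac{\tau Z_2\,\Delta_0^2}{2(s+1)}\,\cos4\psi .
\end{equation}
The gap $\Delta_0|\cos2\beta|$, which Eq.\ (\ref{eq:clean}) cannot tell from it, gives an isotropic square-root drop $\Delta_0/\pi T_c$. For the anisotropic $s$-wave gap $\Delta_0[a\cos^22\beta+1-a]$ the drop is $(1-a/2)\Delta_0/2T_c$, and $\delta=\frac12a\Delta_0\cos4\beta$. Its leading angular dependence is therefore $\cos8\psi$, at order $t$. The fourfold pattern of the clean theory first appears at order $t^{7/6}$.

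We turn to the inverse problem. The normal-state quantities $\bf v_k$, $\lambda_{\bf k}$, $\tau$ and $\nu$ are taken as known. The terms of Eq.\ (\ref{eq:main}) carry different powers of $t$, so the attenuation determines each of them, the last one up to a constant. We begin with two results for the Fermi circle that need only one value of $ql$.

{\em If $\Db\ne0$, one frequency determines any bounded real gap up to its overall sign.} The terms of order $t^{1/2}$ and $t^{5/6}$ give $\Db$ and $\zeta$. If $\zeta=0$ the gap is isotropic. Otherwise let $J_j$ be the coefficient of $e^{2ij\psi}$ in the term of order $t^{7/6}$. Then
\begin{equation}
c_j=-\frac{56}{45}\,\frac{T_c\,S_N}{\Db\zeta^{1/3}}\,\frac{J_j}{M_j},\qquad j\ge1 .
\label{eq:inv1}
\end{equation}
No denominator vanishes, since $j+b-\rho>0$ and $s_j>0$ in Eq.\ (\ref{eq:harm}).

{\em If a real gap has finitely many harmonics, the term linear in $t$ at one frequency determines $\pm\delta$.} This covers the case $\Db=0$. Let $m_0$ be the highest harmonic, and define
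\[
c(z)=\sum_{m=1}^{m_0}c_mz^m,\qquad D(z)=\sum_{j\ge2}\frac{Q_j}{h_0^2\rho^jZ_j}\,z^j .
\]
For $j>m_0$ only terms with $0<m<j$ occur in Eq.\ (\ref{eq:Qj}). Hence $D(z)-c(z)^2$ is a polynomial of degree at most $m_0$, and $\sqrt{D(z)}=\pm c(z)+O(1)$ at large $z$. It follows that
\begin{equation}
c(z)=\pm\Bigl[\sqrt{D(z)}\Bigr]_+,\qquad \delta=2\re c(e^{2i\beta}),
\label{eq:inv2}
\end{equation}
where $[\cdots]_+$ keeps the positive powers in the expansion about $z=\infty$. The number $m_0$ need not be known in advance, since $D$ has degree $2m_0$.

With a band of frequencies we need neither the circle nor a finite number of harmonics. Consider any smooth closed Fermi curve with inversion symmetry and nonzero curvature. Assume that $\lambda$ is continuous in $\bf k$ and analytic in the direction of $\bf q$, and that $\lambda_{\bf k_q}\ne0$ for a dense set of directions. Then {\em the attenuation in any open interval of $q$ determines a continuous real gap up to its overall sign, provided that $\Db\ne0$ or $\mu\ne0$.}

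To show this, note that $h$ and $\Lambda$ are real-analytic in ${\bf q}\ne0$, because $\av{L_N}<\tau$. The same is then true of $Q$, $\av{M\delta}$, $\av{h\delta}$ and $S_N>0$. Their values on an annulus in the $\bf q$ plane therefore fix them for all $\bf q$. As $q\to\infty$, both $L_N$ and $2L_N^2/\tau$ concentrate at $\pm\bf k_q$. They have the same weight, of order $1/q$, since each integrates over $x$ to $\pi$. Consequently $\Lambda\to\lambda$, and $\av{K}$, $\av{h}^2$ and $|\av{h\delta}|^2$ are all $o(1/q)$. Wherever $\lambda_{\bf k_q}\ne0$ we obtain
\begin{equation}
\frac{\av{M\delta}}{S_N}\to2\tau\,\delta_{\bf k_q},\qquad
\frac{Q}{S_N}\to\tau(A+B)\,|\delta_{\bf k_q}|^2,\qquad
\frac{\av{h\delta}}{\av{L_N}}\to\lambda_{\bf k_q}\delta_{\bf k_q}.
\label{eq:limits}
\end{equation}
If $\Db\ne0$, the first limit gives $\delta$ up to a constant, which is fixed by $\av{\delta}=0$. If $\Db=0$, the second limit gives $|\delta|^2$. All terms of Eq.\ (\ref{eq:Q}) except the interference term $|\av{h\delta}|^2$ are then known, so for $\mu\ne0$ that term is known too. A real-analytic function on a connected set is determined by its square up to one global sign. This fixes $\pm\av{h\delta}$, and the third limit gives $\pm\delta$.

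Finally, {\em on the Fermi circle and for $\mu\ne0$, the same data determine a continuous chiral gap up to a constant phase and complex conjugation.} The argument just given yields $|\av{h\delta}|^2$ for all $\bf q$. By Eq.\ (\ref{eq:poisson}), $\av{h\delta}/h_0=F(z)+H(z)^*$ with $z=\rho e^{2i\psi}$. The functions $F=\sum_{m>0}c_mz^m$ and $H=\sum_{m>0}c_{-m}^*z^m$ are holomorphic in the unit disc and vanish at the origin. In the Taylor series of
\[
|F+H^*|^2=|F|^2+|H|^2+FH+(FH)^*
\]
the terms without $z^*$ give $FH$, and the mixed terms give $|F|^2+|H|^2$. Hence $(|F|^2-|H|^2)^2$ is known. By analyticity $|F|$ and $|H|$ are known up to a global interchange, which corresponds to $\delta\to\delta^*$. A holomorphic function is fixed by its modulus up to a constant phase. Unless $F$ or $H$ vanishes identically, the known product $FH$ forces their two phases to be opposite. In either case the remaining freedom is a constant phase of $\delta$. Neither ambiguity can be removed, since both leave the attenuation unchanged.

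\section{Discussion and Summary}
\label{sec:disc}

Several ingredients of this calculation are old. Pokrovskii and Toponogov \cite{Pokrovskii} posed the problem of reconstructing a gap magnitude from sound absorption in a clean metal. Tsuneto \cite{Tsuneto} treated an isotropic gap with impurities, and Kadanoff and Falko \cite{KF} included pair breaking. The terms of order $t^{1/2}$ and $t^{5/6}$ in Eq.\ (\ref{eq:main}) amount to their theory with the effective parameters $\Db$ and $\zeta$. The averaging of an anisotropic gap by impurities is well known \cite{Average}, as is its use to separate $s$-wave from $d$-wave pairing \cite{Borkowski}. The impurity formalism is standard and has been applied to sound in heavy-fermion superconductors \cite{Heavy}. To our knowledge, the directional terms of Eq.\ (\ref{eq:main}) at arbitrary $ql$ and the inversion results of Sec.\ \ref{sec:symmetry} are new.

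The closest work on the sign of the gap is that of Moreno and Coleman \cite{Moreno}. They questioned the use of the clean limit for the cuprates, and compared $\cos2\beta$ with $|\cos2\beta|$ for transverse sound at $ql\to0$. Zhao and Jin \cite{Zhao} found a sign-dependent coherence peak in a two-band model, using a response summed over phonon momenta. Sardwal {\em et al.}\ \cite{Sardwal} recently showed that bound states make the attenuation depend on the phase difference across a junction. These papers identify signatures of particular states. Here the attenuation of a homogeneous crystal is shown to determine an unknown gap function.

Our results are statements about mean-field theory with elastic point scattering. The expansion requires a gap that is small compared with $T_c$, $\gamma$ and $v_Fq$. For $ql\gg1$, Eq.\ (\ref{eq:clean}) is recovered farther from $T_c$, where $\Delta\tau\gg1$. The frequency and the inelastic rate must be smaller than the other energies in the problem. These include $v_F^2q^2\tau$ and, for $\Db\ne0$, the width $\Db\zeta^{2/3}$ of the gap edge. Attenuation due to a strain-dependent pairing interaction \cite{Relax} has to be separated from the part calculated here. We do not claim that these conditions can be met in a cuprate at 90 K. Layered materials with a low $T_c$ and a long mean free path are better candidates.

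Uniqueness also does not imply stability. The $j$th harmonic is reduced by the factor $\rho^j$, so good angular resolution needs $ql$ of order one or larger, and the argument for a band of frequencies relies on analytic continuation. Moreover, the powers $t$ and $t^{7/6}$ are close. In practice one would fit the unexpanded theory, which for Born scattering is Eq.\ (\ref{eq:closed}).

In summary, the initial drop of the attenuation at $T_c$ measures $|\av{\Delta}|$ for any finite mean free path and does not depend on direction. The angular dependence enters at higher order. Under the conditions stated in Sec.\ \ref{sec:symmetry}, it determines the magnitude of the gap together with its relative sign or phase around the Fermi surface.

\begin{thebibliography}{99}
\bibitem{Pokrovskii} V.\ L.\ Pokrovskii and V.\ A.\ Toponogov, Sov.\ Phys.\ JETP {\bf 13}, 785 (1961); for a review see A.\ G.\ Shepelev, Usp.\ Fiz.\ Nauk {\bf 96}, 217 (1968).
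\bibitem{WS} T.\ Wolenski and J.\ C.\ Swihart, {\em Acoustic Attenuation in High-$T_c$ Superconductors}, Physica C (1995), arXiv:cond-mat/9508102.
\bibitem{KBF} V.\ N.\ Kostur, J.\ K.\ Bhattacharjee, and R.\ A.\ Ferrell, JETP Lett.\ {\bf 61}, 560 (1995).
\bibitem{Vekhter} I.\ Vekhter, E.\ J.\ Nicol, and J.\ P.\ Carbotte, Phys.\ Rev.\ B {\bf 59}, 7123 (1999); W.\ C.\ Wu and J.\ P.\ Carbotte, Phys.\ Rev.\ B {\bf 60}, 14943 (1999).
\bibitem{Moreno} J.\ Moreno and P.\ Coleman, Phys.\ Rev.\ B {\bf 53}, R2995 (1996), arXiv:cond-mat/9509177.
\bibitem{Hydro} M.\ J.\ Graf, S.-K.\ Yip, and J.\ A.\ Sauls, Phys.\ Rev.\ B {\bf 62}, 14393 (2000); M.\ B.\ Walker, M.\ F.\ Smith, and K.\ V.\ Samokhin, Phys.\ Rev.\ B {\bf 65}, 014517 (2001).
\bibitem{Tsuneto} T.\ Tsuneto, Phys.\ Rev.\ {\bf 121}, 402 (1961).
\bibitem{KF} L.\ P.\ Kadanoff and I.\ I.\ Falko, Phys.\ Rev.\ {\bf 136}, A1170 (1964).
\bibitem{AG} A.\ A.\ Abrikosov and L.\ P.\ Gor'kov, Sov.\ Phys.\ JETP {\bf 12}, 1243 (1961).
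\bibitem{Average} D.\ Markowitz and L.\ P.\ Kadanoff, Phys.\ Rev.\ {\bf 131}, 563 (1963); J.\ R.\ Clem, Phys.\ Rev.\ {\bf 148}, 392 (1966); S.\ V.\ Pokrovsky and V.\ L.\ Pokrovsky, Phys.\ Rev.\ B {\bf 54}, 13275 (1996).
\bibitem{Borkowski} L.\ S.\ Borkowski and P.\ J.\ Hirschfeld, Phys.\ Rev.\ B {\bf 49}, 15404 (1994); R.\ Fehrenbacher and M.\ R.\ Norman, Phys.\ Rev.\ B {\bf 50}, 3495 (1994).
\bibitem{Heavy} P.\ Hirschfeld, D.\ Vollhardt, and P.\ W\"olfle, Solid State Commun.\ {\bf 59}, 111 (1986); S.\ Schmitt-Rink, K.\ Miyake, and C.\ M.\ Varma, Phys.\ Rev.\ Lett.\ {\bf 57}, 2575 (1986); H.\ Monien, K.\ Scharnberg, L.\ Tewordt, and D.\ Walker, Solid State Commun.\ {\bf 61}, 581 (1987); B.\ Arfi, H.\ Bahlouli, and C.\ J.\ Pethick, Phys.\ Rev.\ B {\bf 39}, 8959 (1989).
\bibitem{Zhao} R.\ Zhao and B.\ Jin, arXiv:1706.02963.
\bibitem{Sardwal} A.\ Sardwal, A.\ Kreisel, and S.\ Mukherjee, arXiv:2608.19079.
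\bibitem{Relax} K.\ Miyake and C.\ M.\ Varma, Phys.\ Rev.\ Lett.\ {\bf 57}, 1627 (1986); A.\ Shtyk and M.\ Feigel'man, arXiv:1506.07838.
\end{thebibliography}

\end{document}
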